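\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{pb}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CSn}{\C S_n}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\noninv}{noninv}
\DeclareMathOperator{\Ind}{Ind}

\title{Eigenvalues of symmetrized shuffling operators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
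The symmetrized shuffling operator $\nu_k$ takes $k$ cards out of a deck and
puts them back in arbitrary places. Nadia Lafreni\`ere showed that its
eigenvalues are indexed by standard tableaux, and gave a recursion that
computes them.

We give a short proof of her theorem. All the operators $\nu_k$ are gathered
into one generating function. A count of subwords shows that, on certain
subspaces which generate the whole group algebra, this generating function
factors into linear terms involving the Jucys--Murphy elements. The eigenvalues
and their multiplicities are then read off from Pieri's rule. No earlier result
on shuffles is used.

The commutativity of the operators, their kernels, the integrality of the
eigenvalues and the case of repeated cards are all recovered along the way.

\medskip
\noindent\textbf{Keywords:} card shuffling, symmetrized shuffling operators,
eigenvalues, standard tableaux, Jucys--Murphy elements, representation theory
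of the symmetric group
\end{abstract}

\section*{Introduction}

Imagine that a friend pulls a few cards out of a deck and slides them back in
at random. You have been following only the hearts, and only the order in which
they come. If one of the hearts lands just behind a spade, then from your point
of view it might as well have traded places with that spade. Moving a card has
turned into exchanging two labels, and exchanges of labels are very well
understood. This observation is enough to find all the eigenvalues of your
friend's shuffle.

The shuffle that moves a single card, called random-to-random, goes back to
Persi Diaconis and Laurent Saloff-Coste \cite{DSC}. Victor Reiner, Franco
Saliola and Volkmar Welker studied the shuffles $\nu_k$ that move $k$ cards.
They proved that these commute, described their kernels, and conjectured that
their eigenvalues are integers \cite{RSW}. Anton Dieker and Franco Saliola
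computed the eigenvalues for $k=1$ \cite{DS}. Building on these two works, Nadia
Lafreni\`ere computed them for every $k$ \cite{Laf,Laf2}. Her theorem is the
subject of this paper.

The simplest earlier proof that we know of is the case $q=1$ of the work of
Sarah Brauner, Patricia Commins, Darij Grinberg and Franco Saliola on the Hecke
algebra \cite{BCGS}. It rests on a paper by Ilani Axelrod-Freed, Sarah Brauner,
Judy Hsin-Hui Chiang, Patricia Commins and Veronica Lang \cite{ABCCL}, who
brought the Jucys--Murphy elements into the subject. In that proof, as in those
of \cite{DS,Laf}, eigenvectors are lifted from $S_{n-1}$ to $S_n$, with a
projection onto a Specht module at each step. One must then show that the lifts
form a basis. In \cite{ABCCL} this takes Young's seminormal units, a
straightening lemma, a horizontal strip lemma and a separate computation of the
dimension of the kernel.

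The proof given here needs none of these steps. We keep the starting point of
\cite{BCGS}: our Lemma~\ref{lem:card} is a generating-function form of their
recursion at $q=1$, and we prove it by a direct count. The main change is that
we iterate it \emph{without projecting}. The Jucys--Murphy elements then
accumulate into a central element, whose eigenvalues are classical. The basis
question is settled by a short argument about functions on decks
(Lemma~\ref{lem:split}). We treat only the symmetric group, not the Hecke
algebra.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:rep} states
the three classical theorems that we use. The results are presented in
Section~\ref{sec:family}, and their proofs are postponed to
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hands and decks.}
Fix $n\geq 0$, and write $[p]=\{1,\dots,p\}$. A \emph{hand} is a word, possibly
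empty, whose letters are distinct elements of $[n]$. An \emph{arrangement} of
$B\subseteq[n]$ is a hand whose set of letters is $B$. A \emph{deck} is an
arrangement of $[n]$, that is, a permutation in one-line notation. We write
$|u|$ for the length of $u$, and $u\leq w$ when $u$ is a subword of $w$ (not
necessarily contiguous).

The decks form a basis of $\CSn$, which we declare orthonormal. A permutation
$\sigma$ acts on the left by renaming each letter $a$ as $\sigma(a)$, and on the
right by permuting positions. The word \emph{module} always refers to the left
action.

\paragraph{The vector of a hand.}
For a hand $u$, let $e_u\in\CSn$ be the sum of all the decks that contain $u$ as
a subword. We will use two immediate rules:
\begin{align}
 \sigma e_u&=e_{\sigma u} &&\text{for } \sigma\in S_n, \label{eq:rename}\\
 e_u&=\sum_{u'}e_{u'} &&\text{for a letter $a$ not in $u$}, \label{eq:insert}
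\end{align}
where $u'$ runs over the $|u|+1$ hands obtained by inserting $a$ into $u$.

\begin{ex}
For $n=3$, we have $e_{21}=321+231+213$ and $e_2=e_{12}+e_{21}$.
\end{ex}

\section{Representation theory of the symmetric group}\label{sec:rep}

\subsection{Tableaux}
We identify a partition with its diagram. The box in row $i$ and column $j$ has
\emph{diagonal index} $\diag(\square)=j-i$. A skew diagram $\lambda/\mu$ is a
\emph{horizontal strip} if its boxes, if any, lie in distinct columns. We write
a tableau row by row, starting with the first row, as in $12|3|4$.

In a standard tableau of size $n$, an entry $i<n$ is a \emph{descent} if $i+1$
lies in a later row than $i$. Otherwise $i+1$ lies in a column strictly to the
right of $i$. The entries that are not descents, including $n$, are
\emph{ascents}.

Sch\"utzenberger's operator $\Delta$ erases the entry $1$, slides the hole out
of the tableau by jeu de taquin, and subtracts $1$ from the remaining entries.
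We write $t/\Delta t$ for the box that is lost. The \emph{evacuation} $t^*$ of
a standard tableau $t$ of size $n$ is the standard tableau in which, for every
$p$, the entries $1,\dots,p$ fill the shape of $\Delta^{n-p}t$.

\begin{thm}[Sch\"utzenberger \cite{Sch}]\label{thm:evac}
Evacuation is an involution on the standard tableaux of each shape
$\lambda\vdash n$. For $1\leq i<n$, the entry $i$ is a descent of $t$ if and
only if $n-i$ is a descent of $t^*$.
\end{thm}

See \cite[Proposition A1.2.9]{EC2} for the first statement, and
\cite[Theorem A1.2.10 and Lemma 7.23.1]{EC2} for the second.

\subsection{Specht modules}
The simple $S_n$-modules are the Specht modules $S^\lambda$, for
$\lambda\vdash n$. The number $f^\lambda$ of standard tableaux of shape
$\lambda$ is both the dimension of $S^\lambda$ and its multiplicity in $\CSn$.

\begin{thm}[Pieri's rule; see {\cite[Theorem 7.15.7 and \S7.18]{EC2}}]
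\label{thm:pieri}
Let $\mu\vdash m$, with $m\leq n$. Then
$\Ind_{S_m\times S_{n-m}}^{S_n}(S^\mu\otimes\mathbf 1)\cong\bigoplus_\lambda
S^\lambda$, where the sum is over the $\lambda\vdash n$ such that $\lambda/\mu$
is a horizontal strip.
\end{thm}

The \emph{Jucys--Murphy elements} are the sums of transpositions
$J_p=\sum_{b<p}(b\;p)$. For $x\in\C$ and a diagram or skew diagram $D$, put
\[
 Z_p=(x+J_p)\cdots(x+J_2)(x+J_1),\qquad
 C_D=\prod_{\square\in D}\bigl(x+\diag(\square)\bigr).
\]

\begin{thm}[Jucys \cite{Jucys}, Murphy \cite{Murphy}]\label{thm:jucys}
The element $Z_p$ is central in $\C S_p$, and it acts on $S^\lambda$, for
$\lambda\vdash p$, as the scalar $C_\lambda$.
\end{thm}

\section{The family of operators}\label{sec:family}

\subsection{Definition}
To shuffle with $\nu_k$, keep $n-k$ cards in their present order and put the
other $k$ back in all possible ways.

\begin{defn}
The linear operator $\nu_k$ on $\CSn$ is given on each deck $w$ by
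\[
 \nu_k(w)=\sum_{u\leq w,\ |u|=n-k}e_u .
\]
\end{defn}

The coefficient of a deck $w'$ in $\nu_k(w)$ counts the common subwords of $w$
and $w'$ of length $n-k$. This number is $\noninv_{n-k}(w^{-1}w')$, where
$\noninv_r$ counts increasing subsequences of length $r$. So $\nu_k$ is right
multiplication by $\sum_\tau\noninv_{n-k}(\tau)\,\tau$, as in \cite{RSW,Laf}. In
particular it commutes with the left action. Note that $\nu_0$ is the identity
and that $\nu_k=0$ for $k>n$.

\subsection{Eigenvalues and tableaux}
A standard tableau is a \emph{desarrangement tableau} if it is empty or if its
smallest ascent is even.\footnote{This is the definition in \cite{Laf2} and in
the examples of \cite{Laf}. The defining sentence in \cite{Laf} has ``descent''
by a misprint.} The \emph{type} of $t$ is the least $j$ for which $\Delta^jt$ is
a desarrangement tableau, and we let $\mu(t)$ be the shape of that tableau.

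For a standard tableau $t$ of size $n$, set $v_0(t)=1$ and, for $k\geq1$,
\begin{equation}\label{eq:rec}
 v_k(t)=\begin{cases}
 v_k(\Delta t)+\bigl(n+1-k+\diag(t/\Delta t)\bigr)\,v_{k-1}(\Delta t)
   &\text{if }\type(t)\geq k,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
Our generating functions use the polynomials
\begin{equation}\label{eq:phi}
 \phi_r=(x-1)(x-2)\cdots(x-r),\qquad\text{so that}\quad
 \phi_0=1\quad\text{and}\quad\phi_{r+1}=(x-r-1)\phi_r .
\end{equation}

\subsection{The formula for the eigenvalues}

\begin{thm}[Lafreni\`ere \cite{Laf}]\label{thm:main}
There is a decomposition $\CSn=\bigoplus_tW_t$ into submodules
$W_t\cong S^{\shape(t)}$, indexed by the standard tableaux $t$ of size $n$, such
that every $\nu_k$ acts on $W_t$ as the scalar $v_k(t)$.

Thus the eigenvalues of $\nu_k$ are the numbers $v_k(t)$, and each $t$
contributes $f^{\shape(t)}$ to the multiplicity of $v_k(t)$.
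\end{thm}

The proof also gives a product formula. If $t$ has shape $\lambda$ and
$\mu=\mu(t)$, then
\begin{equation}\label{eq:product}
 \sum_{k=0}^n v_k(t)\,\phi_{n-k}=\phi_{|\mu|}\,C_{\lambda/\mu}.
\end{equation}
A closed formula for the same numbers, in terms of elementary and complete
symmetric functions, was found earlier in \cite{BCGS}.

\begin{ex}
Let $t=12|3|4$. Then $\Delta t=1|2|3$ and $\Delta^2t=1|2$, so $t$ has type $2$.
The two boxes that are lost have diagonal indices $1$ and $-2$. We find
\[
 \phi_2\cdot(x+1)(x-2)=\phi_4+6\phi_3+4\phi_2 ,
\]
so $v_1(t)=6$ and $v_2(t)=4$, in agreement with \eqref{eq:rec}.
\end{ex}

\subsection{Words with repeated letters}
Since $\nu_k$ only permutes positions, it also acts on the span $M^\alpha$ of
the words with $\alpha_i$ copies of the letter $i$, for any $\alpha\vdash n$.

\begin{thm}[Lafreni\`ere \cite{Laf}]\label{thm:words}
The eigenvalues of $\nu_k$ on $M^\alpha$ are the numbers $v_k(t)$, where $t$ is
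a standard tableau whose shape $\lambda$ dominates $\alpha$. Each such $t$
contributes to the multiplicity the number $m_{\lambda\alpha}$ of semistandard
tableaux of shape $\lambda$ and content $\alpha$.
\end{thm}

\subsection{Consequences}

\begin{corl}[\cite{RSW,Laf}]\label{corl:integer}
The operators $\nu_k$ commute. The eigenvalue $v_k(t)$ is a positive integer
whenever $\type(t)\geq k$, so that $\ker\nu_k=\bigoplus_{\type(t)<k}W_t$.
\end{corl}

Formula \eqref{eq:product} also yields the upper bound conjectured in
\cite[Chapter 3]{Laf}. We write $(y)_r=y(y-1)\cdots(y-r+1)$.

\begin{corl}\label{corl:bound}
If $t$ has shape $\lambda\vdash n$ and type $j\geq k$, then
\[
 v_k(t)\leq\binom jk(n+\lambda_1-j)_k\leq\binom jk(n+\lambda_1-j)^k .
\]
\end{corl}

\section{Proofs of the main theorems}\label{sec:proofs}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
 \item[(A)] Adding the card $p$ multiplies the generating function of the
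 shuffles by $x+J_p$ (Section~\ref{ssec:card}).
 \item[(B)] The space $\CSn$ splits into one piece for each set of cards
 (Section~\ref{ssec:split}).
 \item[(C)] Together, these two facts give the eigenvalues in terms of
 horizontal strips (Section~\ref{ssec:specht}).
 \item[(D)] Evacuation translates horizontal strips into standard tableaux
 (Section~\ref{ssec:tableaux}).
\end{enumerate}

\subsection{Adding a card}\label{ssec:card}

For $B\subseteq[n]$, let $F_B$ be the span of the vectors $e_w$, where $w$ is an
arrangement of $B$. These vectors have disjoint supports, so they form a basis
of $F_B$. If we view elements of $\CSn$ as functions on decks, then $F_B$
consists of the functions that depend only on the relative order of the cards in
$B$. In particular, $F_A\subseteq F_B$ when $A\subseteq B$.

Fix $x\in\C$. For $0\leq p\leq n$, define a linear operator $N_p$ on $F_{[p]}$
by
\[
 N_p\,e_w=\sum_{u\leq w}\phi_{|u|}\,e_u
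 \qquad\text{for each arrangement $w$ of $[p]$.}
\]
The operator we want to understand is
$N_n=\sum_{k=0}^n\phi_{n-k}\,\nu_k$, acting on $F_{[n]}=\CSn$.

\begin{lem}\label{lem:card}
If $1\leq p\leq n$ and $f\in F_{[p-1]}$, then $N_pf=(x+J_p)\,N_{p-1}f$.
\end{lem}

\begin{proof}
We may take $f=e_w$, where $w$ is an arrangement of $[p-1]$. By
\eqref{eq:insert}, $N_pe_w$ is the sum of $\phi_{|u'|}e_{u'}$ over all pairs
$(w',u')$ in which $w'$ is obtained by inserting $p$ into $w$, and $u'\leq w'$.
We assign to each pair a subword $u\leq w$, and write $r=|u|$. There are three
kinds of pairs.
\begin{enumerate}
 \item \emph{The letter $p$ is not in $u'$.} Take $u=u'$. For a given $u$ there
 are $p$ choices of $w'$, and they contribute $p\,\phi_re_u$.

 \item \emph{The letter $p$ is in $u'$, and in $w'$ it comes first or directly
 follows a letter of $u'$.} Let $u$ be $u'$ with $p$ erased. For a given $u$
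 there are $r+1$ such pairs, and $u'$ runs over the $r+1$ insertions of $p$ into
 $u$. By \eqref{eq:insert} and \eqref{eq:phi}, they contribute
 $\phi_{r+1}e_u=(x-r-1)\phi_re_u$.

 \item \emph{The letter $p$ is in $u'$, and in $w'$ it directly follows a letter
 $b$ that is not in $u'$.} Let $u$ be $u'$ with $p$ replaced by $b$. For a given
 $u$ there is exactly one such pair for each letter $b$ of $u$, and it has
 $u'=(b\;p)u$. By \eqref{eq:rename}, these pairs contribute
 \[
  \phi_r\sum_{b\text{ in }u}(b\;p)\,e_u=\bigl(J_p-(p-1-r)\bigr)\phi_re_u ,
 \]
 because the other $p-1-r$ transpositions in $J_p$ fix $u$.
\end{enumerate}
Now $p+(x-r-1)+J_p-(p-1-r)=x+J_p$. So each $u\leq w$ contributes
$(x+J_p)\phi_{|u|}e_u$ in total, and we sum over $u$.
\end{proof}

\begin{rmq}
For $p=n$, the coefficients of the $\phi_{n-k}$ in this identity give the case
$q=1$ of the recursion of \cite{BCGS}. That recursion extends the one in
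\cite{ABCCL} and is a form of the insertion identities in \cite{DS,Laf}. The
trade between inserting a letter and replacing one already appears in
\cite[Lemma 36]{DS}.
\end{rmq}

\subsection{Splitting the group algebra}\label{ssec:split}

Let $H_B$ be the orthogonal complement of $\sum_{A\subsetneq B}F_A$ inside
$F_B$. By \eqref{eq:rename}, we have $\sigma H_B=H_{\sigma(B)}$ for every
$\sigma\in S_n$. Decompositions like the next one, which resemble Hoeffding's
decomposition in statistics, occur in work on incomplete rankings
\cite{CJS,SCJ}. A corresponding filtration is studied in \cite{RSW}.

\begin{lem}\label{lem:split}
We have $\CSn=\bigoplus_{B\subseteq[n]}H_B$.
\end{lem}

\begin{proof}
Since $F_B=H_B+\sum_{A\subsetneq B}F_A$, induction on $|B|$ gives
$F_B=\sum_{A\subseteq B}H_A$. So the spaces $H_B$ span $F_{[n]}=\CSn$.

Suppose that $\sum_Af_A=0$, with $f_A\in H_A$ not all zero. Choose $B$ maximal
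under inclusion such that $f_B\neq0$. Let $\rho$ be the map on decks that moves
the cards outside $B$ to the end and sorts them in increasing order, while
keeping the order of the cards in $B$. As functions on decks,
$f_B\circ\rho=f_B$ and $f_A\circ\rho\in F_{A\cap B}$ for every $A$. Hence
$f_B=-\sum_{A\neq B}f_A\circ\rho$. By maximality, $A\cap B\subsetneq B$ in each
nonzero term of this sum. So $f_B$ is orthogonal to itself, a contradiction.
\end{proof}

\begin{lem}\label{lem:base}
Let $m\leq n$. The operator $N_m$ acts on $H_{[m]}$ as the scalar $\phi_m$.
Moreover, up to isomorphism, the $S_m$-module $H_{[m]}$ does not depend on $n$.
\end{lem}

\begin{proof}
Let $f=\sum_wc_we_w$, where $w$ runs over the arrangements of $[m]$. For a hand
$u$ with letters in $[m]$, put $c_u=\sum_{w\geq u}c_w$. Then
\[
 \langle f,e_u\rangle=\frac{n!}{m!}\,c_u
 \qquad\text{and}\qquad
 N_mf=\sum_u\phi_{|u|}\,c_u\,e_u .
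\]
The first formula shows that $f\in H_{[m]}$ exactly when $c_u=0$ for all $u$
with $|u|<m$, and this condition does not involve $n$. When it holds, the second
formula reduces to $N_mf=\phi_mf$.
\end{proof}

For $\mu\vdash m$, let $\kappa^\mu$ be the multiplicity of $S^\mu$ in
$H_{[m]}$.

\subsection{From the generating function to Specht modules}\label{ssec:specht}

\begin{prop}\label{prop:strips}
The module $\CSn$ is a direct sum of simple submodules, with $\kappa^\mu$
summands for each horizontal strip $\lambda/\mu$ such that $\lambda\vdash n$.
Each summand attached to $\lambda/\mu$ is isomorphic to $S^\lambda$, and for all
$x$ the operator $N_n$ acts on it as the scalar
$\phi_{|\mu|}\,C_{\lambda/\mu}$.
\end{prop}

\begin{proof}
Write each $H_{[m]}$ as a direct sum of simple $S_m$-modules $U$. The
permutations of $\{m+1,\dots,n\}$ act trivially on $H_{[m]}$, and $S_n$ permutes
the spaces $H_B$ with $|B|=m$ transitively. By Lemma~\ref{lem:split}, $\CSn$ is
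therefore the direct sum, over all $m$ and $U$, of the submodules
\[
 \CSn\,U\cong\Ind_{S_m\times S_{n-m}}^{S_n}(U\otimes\mathbf 1).
\]
If $U\cong S^\mu$, Pieri's rule splits $\CSn\,U$ into one copy of $S^\lambda$
for each horizontal strip $\lambda/\mu$. These are our summands.

Let $f\in U$. Lemma~\ref{lem:card}, applied for $p=n,\dots,m+1$, and
Lemma~\ref{lem:base} give
\begin{equation}\label{eq:factor}
 N_nf=\phi_m\,(x+J_n)\cdots(x+J_{m+1})\,f .
\end{equation}
By Theorem~\ref{thm:jucys}, $C_\mu f=Z_mf$. Multiplying \eqref{eq:factor} by the
scalar $C_\mu$ thus gives
\[
 C_\mu\,N_nf=\phi_m\,Z_nf .
\]
Both $N_n$ and $Z_n$ commute with the left action of $S_n$, so this equality
holds for all $f$ in $\CSn\,U$. On the summand $S^\lambda$, the element $Z_n$
acts as $C_\lambda=C_\mu C_{\lambda/\mu}$. Both sides are polynomials in $x$, so
we may cancel $C_\mu$.
\end{proof}

\begin{ex}
For $n=3$, the space $H_{[2]}$ is spanned by $f=e_{12}-e_{21}$. Equation
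\eqref{eq:factor} reads $N_3f=\phi_3f+\phi_2(3+J_3)f$, so $\nu_1f=(3+J_3)f$. The
two boxes that can be added to $(1,1)$ have diagonal indices $1$ and $-2$. They
give the eigenvalues $4$ and $1$ of the random-to-random shuffle.
\end{ex}

\subsection{From horizontal strips to standard tableaux}\label{ssec:tableaux}

Let $d^\mu$ be the number of desarrangement tableaux of shape $\mu$. The next
lemma belongs to the combinatorics of desarrangements developed in
\cite{DW,RSW}. We include a proof.

\begin{lem}\label{lem:tableaux}
The number of standard tableaux $t$ of shape $\lambda$ with $\mu(t)=\mu$ is
$d^\mu$ if $\lambda/\mu$ is a horizontal strip, and $0$ otherwise.
\end{lem}

\begin{proof}
Let $|\lambda|=n$ and $|\mu|=m$. Given $t$ of shape $\lambda$, let $\ell_p$ be
the smallest ascent of $\Delta^{n-p}t$, and put $\ell_0=0$. Then $t$ has type
$n-m$ exactly when $\ell_m$ is even and $\ell_{m+1},\dots,\ell_n$ are odd.

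By the definition of evacuation, $(\Delta^{n-p}t)^*$ is the restriction of $t^*$
to the entries $1,\dots,p$. By Theorem~\ref{thm:evac}, an entry $i<p$ is
therefore a descent of $\Delta^{n-p}t$ if and only if $p-i$ is a descent of
$t^*$. It follows that, for $0\leq p<n$,
\[
 \ell_{p+1}=\begin{cases}
  \ell_p+1&\text{if $p$ is a descent of $t^*$,}\\
  1&\text{otherwise.}
 \end{cases}
\]
So an even $\ell_p$ is always followed by an odd $\ell_{p+1}$, while an odd
$\ell_p$ is followed by an odd $\ell_{p+1}$ exactly when $p$ is not a descent of
$t^*$.

Hence $t$ has type $n-m$ if and only if $\Delta^{n-m}t$ is a desarrangement
tableau and none of $m+1,\dots,n-1$ is a descent of $t^*$. In other words,
$\mu(t)=\mu$ if and only if
\begin{itemize}
 \item the entries $1,\dots,m$ of $t^*$ form the evacuation of a desarrangement
 tableau of shape $\mu$, and
 \item the entries $m+1,\dots,n$ of $t^*$ fill a horizontal strip from left to
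 right.
\end{itemize}
There are $d^\mu$ such tableaux $t^*$ if $\lambda/\mu$ is a horizontal strip,
and none otherwise. Since evacuation is a bijection, the lemma follows.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:product}]
Count the copies of $S^\lambda$ in $\C S_{|\lambda|}$ with
Proposition~\ref{prop:strips}, and the standard tableaux of shape $\lambda$ with
Lemma~\ref{lem:tableaux}. For every partition $\lambda$, we get
\[
 \sum_\mu\kappa^\mu=f^\lambda=\sum_\mu d^\mu ,
\]
where $\mu$ runs over the partitions such that $\lambda/\mu$ is a horizontal
strip. One of these is $\lambda$ itself, and the others are smaller. By
induction on $|\lambda|$, we conclude that $\kappa^\lambda=d^\lambda$ for all
$\lambda$.

By Lemma~\ref{lem:tableaux}, we can now label the summands attached to
$\lambda/\mu$ in Proposition~\ref{prop:strips} as $W_t$, where $t$ runs over the
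tableaux of shape $\lambda$ with $\mu(t)=\mu$. On $W_t$, the operator
$N_n=\sum_k\phi_{n-k}\nu_k$ acts as $P_t=\phi_{|\mu|}C_{\lambda/\mu}$. The
polynomials $\phi_0,\dots,\phi_n$ form a basis of the polynomials of degree at
most $n$. So $\nu_k$ acts on $W_t$ as the scalar $a_k(t)$ defined by
\[
 P_t=\sum_{k=0}^na_k(t)\,\phi_{n-k},\qquad a_k(t)=0\ \text{ for }k>n .
\]

It remains to check that $a_k(t)$ obeys the definition of $v_k(t)$. As $P_t$ is
monic of degree $n$, we have $a_0(t)=1$. As $P_t$ is divisible by
$\phi_{|\mu|}$, it is a combination of $\phi_{|\mu|},\dots,\phi_n$, so
$a_k(t)=0$ for $k>n-|\mu|=\type(t)$. Finally, suppose that
$1\leq k\leq\type(t)$, and let $c=\diag(t/\Delta t)$. Then
$\mu(\Delta t)=\mu(t)$, so $P_t=(x+c)P_{\Delta t}$. By \eqref{eq:phi},
$(x+c)\phi_r=\phi_{r+1}+(r+1+c)\phi_r$. Comparing the coefficients of
$\phi_{n-k}$ gives
\[
 a_k(t)=a_k(\Delta t)+(n+1-k+c)\,a_{k-1}(\Delta t),
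\]
which is \eqref{eq:rec}.
\end{proof}

\subsection{Repeated letters and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Rename the first $\alpha_1$ cards as $1$, the next $\alpha_2$ cards as $2$, and
so on. Send each word of $M^\alpha$ to the sum of the decks that become this
word. This map commutes with the permutations of positions. It identifies
$M^\alpha$ with the vectors of $\CSn$ that are fixed by the left action of
$S_\alpha=S_{\alpha_1}\times S_{\alpha_2}\times\cdots$. These vectors form the
space $\bigoplus_tW_t^{S_\alpha}$. If $t$ has shape $\lambda$, then
$\dim W_t^{S_\alpha}=m_{\lambda\alpha}$, by Frobenius reciprocity and Young's
rule \cite[Theorem 2.11.2]{Sagan}. This number is nonzero exactly when $\lambda$
dominates $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:integer}]
The operators commute because they are scalars on each $W_t$. Let $t$ have shape
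$\lambda$, and let $\mu=\mu(t)$ and $m=|\mu|$. Since $\lambda/\mu$ is a
horizontal strip, its boxes lie in the first $m+1$ rows, so their diagonal
indices are at least $-m$. For $1\leq k\leq\type(t)=n-m$, the coefficient
$n+1-k+\diag(t/\Delta t)$ in \eqref{eq:rec} is thus a positive integer. As
$\type(\Delta t)\geq k-1$, positivity follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:bound}]
Put $m=n-j$ and $y=x-m-1$, so that $\phi_{m+r}=\phi_m\cdot(y)_r$. Let
$c_1,\dots,c_j$ be the diagonal indices of the boxes of $\lambda/\mu(t)$, from
right to left. Dividing \eqref{eq:product} by $\phi_m$ gives
\[
 \sum_{k=0}^jv_k(t)\,(y)_{j-k}=\prod_{i=1}^j(y+m+1+c_i).
\]
The boxes lie in distinct columns and in the first $m+1$ rows, so
$-m\leq c_i\leq\lambda_1-i$. Each power of $y$ is a nonnegative combination of
the $(y)_r$. Hence, replacing every $c_i$ by $\lambda_1-i$ can only increase the
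coefficient of $(y)_{j-k}$. By Vandermonde's identity, the product then becomes
$(y+m+\lambda_1)_j=\sum_k\binom jk(m+\lambda_1)_k\,(y)_{j-k}$.
\end{proof}

\section*{Conclusion}

The shuffles act on the positions of the cards, and the Jucys--Murphy elements
act on their labels. Equation \eqref{eq:factor} says that the two actions agree
on $H_{[m]}$, once the shuffles are assembled in the basis $(\phi_r)$. This
explains at once why the shuffles commute and why their eigenvalues are
integers. Two questions remain.

\subsection*{The Hecke algebra}
Our proofs of Lemmas~\ref{lem:card} and~\ref{lem:split} rely on renaming cards,
which has no literal counterpart in the Hecke algebra.

\begin{pb}
Find $q$-analogues of these two arguments, and so obtain an equally short proof
of the eigenvalue formula of \cite{BCGS} for general $q$.
\end{pb}

\subsection*{Mixing time}
For $k=1$, Megan Bernstein and Evita Nestoridi used the eigenvalues to find the
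mixing time \cite{BN}. The same question for larger $k$ is raised in
\cite{Laf,BCGS}.

\begin{pb}
Decide whether estimates drawn from \eqref{eq:product}, such as
Corollary~\ref{corl:bound}, are sharp enough to give the mixing time of $\nu_k$.
\end{pb}

\end{document}
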